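\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\Dist}{Distortion}
\DeclareMathOperator{\Fail}{Fail}
\DeclareMathOperator{\Bin}{Bin}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Sharp Concentration of Distortion:\\ The Value of Vetoes in Randomized Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider metric social choice mechanisms that sample a few voters and elect one of their favorite alternatives. Fain, Fan, and Munagala bounded the normalized $k^{th}$ moment of Distortion by $11+o(1)$ using $k$ samples when everyone votes, and by $17$ using $2k-1$ samples when only the sample votes. With the same numbers of samples, we reduce these constants to $\sqrt{13}<3.606$ and $8$. The constant $8$ is optimal, and the first constant cannot be reduced below $3.079$ for large $k$. We also determine how quickly the probability of missing a $c$-approximation can decay with the number $s$ of samples. When everyone votes and $c\ge7$, the optimal probability is exactly $(2/(c-1))^s$. When only the sample votes, we find the optimal exponential rate for every $c>3$. None of the bounds depends on the number of voters or alternatives.
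\end{abstract}

\section{Introduction}

A community choosing a budget or a plan often faces far too many alternatives to rank. A simple remedy is to let a few random voters each nominate their favorite alternative, and then to hold an election among the nominees. This election may involve everyone (\emph{full participation}) or only the sampled voters (\emph{limited participation}).

We evaluate such mechanisms in the metric implicit utilitarian model. Costs are distances in an unknown metric space, voters report only rankings, and the \emph{Distortion} compares the social cost of the winner with that of the best alternative, nominated or not. Since an election is held only once, a guarantee in expectation is not enough. Fain, Fan, and Munagala~\cite{FFM} therefore studied the $k^{th}$ moment of Distortion. They showed that bounding it by a constant takes exactly $k$ samples under full participation and $2k-1$ under limited participation. Their mechanisms use the Copeland rule and achieve the constants $11+o(1)$ and $17$. They left open the improvement of these constants and of the resulting high probability bounds.

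Better voting rules have since been discovered, but they do not settle these questions. Replacing Copeland by a rule of Distortion $3$~\cite{GHS,KK22} gives the constant $9$ under full participation, and adapting the analysis of that rule gives $5$ (see Section~\ref{sec:prv}). Both arguments compare the winner with the single best nominee. We instead bound the cost of the winner by a \emph{product} with one factor for each sampled voter. The factors are independent and affine in the voters' distances to the optimum, so the expectation of the product can be computed exactly.

\subsection{Summary of Results}

Table~\ref{table:results} lists our results. Throughout the paper,
\[
\Lambda_k=2^k\binom{2k-1}{k}\sim\frac{8^k}{2\sqrt{\pi k}},
\qquad
\gamma_c=\frac{\sqrt{8(c-1)}}{c+1}.
\]

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||l|c|c|c||}
\hline
Setting & Upper bound in~\cite{FFM} & Our upper bound & Our lower bound\\ \hline
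Full, $k^{th}$ moment & $11+\frac{8}{n-2}$ & $\sqrt{13}$ & $3$; $3.079$ for large $k$\\ \hline
Limited, $k^{th}$ moment & $17$ & $\min\{8,(10\Lambda_k)^{1/k}\}$ & $\Lambda_k^{1/k}\to8$\\ \hline
Full, failure, $c\ge7$ & $(11/c)^s$ as $n\to\infty$ & $(2/(c-1))^s$ & $(2/(c-1))^s$\\ \hline
Limited, failure, $c>3$ & $(17/c)^{(s+1)/2}$, $s$ odd & $O_c(s)\,\gamma_c^s$ & $\Omega_c(s^{-1/2})\,\gamma_c^s$\\ \hline
\end{tabular}
\caption{The normalized $k^{th}$ moment with the fewest possible samples ($k$ and $2k-1$, respectively), and the probability of failing to find a $c$-approximation with $s$ samples.}
\label{table:results}
\end{table}

Our main result for full participation is the bound $\sqrt{13}$ (Theorem~\ref{thm:fullUB}). The mechanism gives each nominee a weight, partly in equal shares and partly by plurality score, and lets the voters veto this weight away. The optimal constant is $3$ for $k\le2$, but we prove that $3$ is unattainable for large $k$. We do not determine the optimal constant for large $k$. We do determine the optimal failure probability for every $c\ge7$ and every sample size (Theorem~\ref{thm:fullTail}), which closes the gap discussed in~\cite[Section 2.3]{FFM}.

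For limited participation, we show that running Plurality Veto~\cite{KK22} on the sample is essentially optimal. Its $k^{th}$ moment is within a factor $10$ of the best possible \emph{before} taking the $k^{th}$ root (Theorem~\ref{thm:limUB}), and it attains the optimal rate $\gamma_c$ for all $c>3$ simultaneously (Theorem~\ref{thm:limTail}).

\subsection{Related Work}

\subsubsection{Metric Distortion.}
Anshelevich et al.~\cite{ABEPS} proved that deterministic rules have Distortion at least $3$. Gkatzelis, Halpern, and Shah~\cite{GHS} matched this bound through their Ranking-Matching Lemma. Kizilkaya and Kempe~\cite{KK22} gave the simpler Plurality Veto rule, together with a weighted version, Fractional Veto, on which our mechanisms are built. They later related such rules to the proportional veto core, which corresponds to equal weights~\cite{KK23}. Other weights have been used to incorporate predictions~\cite{BFGT}. Thus the veto procedure is not ours; we contribute the choice of weights and the analysis under sampling. Our practice of expressing all constraints through distances to the optimum is in the spirit of the biased metrics of Charikar and Ramakrishnan~\cite{CR}.

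Randomized rules with access to complete rankings can beat $3$ in expectation~\cite{CRWW}, and recent work has brought the bound to about $2.125$~\cite{Shah,CFHRWY}. Those rules may elect alternatives that are nobody's favorite, and are not available in our setting.

\subsubsection{Communication and Sample Complexity.}
The closest work is~\cite{FFM}, whose bounds are the best we know of for general $k$. For $k=2$, the Random Referee mechanism~\cite{FGMP} achieves $\sqrt{21}$ with three sampled voters. Its analysis multiplies two upper bounds on the same distance, an idea that Section~\ref{sec:limited} extends to all $k$. We also improve that constant, to $1+2\sqrt3$.

Anagnostides, Fotakis, and Patsilinakos~\cite{AFP} obtain a $(3+\epsilon)$-approximation with probability $0.99$ from $O(m/\epsilon^2)$ sampled rankings of $m$ alternatives. Caragiannis, Micha, and Peters~\cite{CMP} study random panels whose size is logarithmic in $m$. Chen, Cheng, and Wang~\cite{CCW} run Plurality Veto on sub-elections to save rounds and communication. Our concern is the optimal constants and rates when $m$ is unrestricted.

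\section{Preliminaries}

\subsection{Metric Implicit Utilitarian Model}
A set $N$ of $n$ voters and a finite set $M$ of alternatives lie in a metric space with distance $d$; several of them may share a location. Each voter ranks the alternatives by increasing distance, with ties broken arbitrarily. The social cost of $a\in M$ is $SC(a)=\frac1n\sum_{v\in N}d(v,a)$, and $a^*$ is a minimizer. If $SC(a^*)=0$, every voter's favorite is optimal, so we ignore this case.

Write $X_v=d(v,a^*)$. \emph{In all proofs of upper bounds we scale $d$ so that $SC(a^*)=1$}; then $\EX[X_v]=1$ for a uniformly random voter $v$. By the triangle inequality, if $v$ weakly prefers $a$ to $b$, then
\begin{equation}\label{eq:pref}
d(v,a)\le X_v+d(b,a^*)\qquad\text{and}\qquad d(a,a^*)\le 2X_v+d(b,a^*).
\end{equation}

\subsection{Sampling, Higher Moments, and Failure Probability}
A mechanism with $s$ samples draws voters $v_1,\dots,v_s$ independently and uniformly from $N$ and learns their favorite alternatives $a_1,\dots,a_s$, the \emph{nominees}. Repeated nominees are treated as separate copies, which every voter ranks by index. The mechanism then learns how the nominees are ranked by all voters (full participation) or by the sampled voters (limited participation). Finally it outputs a nominee $W$, possibly at random. Our lower bounds hold for all such mechanisms, anonymous or not. Taking $b=a^*$ in~\eqref{eq:pref} gives
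\begin{equation}\label{eq:nominee}
r_j:=d(a_j,a^*)\le 2X_{v_j}.
\end{equation}

\begin{definition}
The \textbf{normalized $k^{th}$ moment of Distortion} and the \textbf{failure probability} at level $c$ of a mechanism $f$ are
\[
\Dist^k(f)=\sup\frac{\EX[SC(W)^k]^{1/k}}{SC(a^*)},
\qquad
\Fail_c(f)=\sup\Pr[SC(W)>c\cdot SC(a^*)].
\]
The suprema range over all $N$, $M$, $d$, and consistent rankings.
\end{definition}

\subsection{Vetoes and Hidden Labels}
Our upper bounds use \emph{Fractional Veto}~\cite{KK22}. Nominee $j$ starts with a weight $q_j\ge0$, where $\sum_jq_j=1$. The participating voters have equal budgets that also sum to $1$. One after another, they spend their budgets removing weight, always from their least preferred nominee that has weight left. The last nominee to lose weight wins.

\begin{lemma}[\cite{GHS,KK22}]\label{lem:veto}
Let $W$ be the winner of Fractional Veto. There is a random pair $(v,J)$ such that $v$ is a uniform participating voter, $\Pr[J=j]=q_j$, and $v$ always weakly prefers $W$ to $a_J$.
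\end{lemma}
\begin{proof}
Let the probability of $(v,j)$ be the weight that $v$ removes from $a_j$. The marginals are correct because all budgets and weights are used up. Whenever $v$ removes weight from $a_j$, the winner still has weight, so $v$ weakly prefers $W$ to $a_j$.
\end{proof}

Two of our lower bounds use a standard testing argument. For $0<p<1/2$, let $H_s(p)=\Pr[\Bin(s,p)>s/2]$. For fixed $p$, Stirling's formula gives
\begin{equation}\label{eq:binomial}
H_s(p)=\Theta\big(s^{-1/2}(4p(1-p))^{s/2}\big).
\end{equation}

\begin{lemma}\label{lem:test}
Fix $s$ and a rational $p\in(0,1/2)$. Draw $\beta\in\{1,2\}$ uniformly. Give label $\beta$ to a uniformly random set of $pn$ voters, and the other label to the rest. Any procedure that sees $s$ sampled voters with their labels, and then outputs a label, outputs $\beta$ with probability at least $H_s(p)-o(1)$ as $n\to\infty$.
\end{lemma}
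\begin{proof}
Up to total variation distance $o(1)$, the string of observed labels is independent of the voters' names and, given $\beta$, has the product law $P_\beta$ in which each entry equals $\beta$ with probability $p$. In that model the probability of outputting $\beta$ is at least $\frac12\sum_x\min\{P_1(x),P_2(x)\}$. If label $\ell$ has a strict majority in $x$, the minimum is $P_\ell(x)$. For each of the two labels, these strings contribute $H_s(p)$ to the sum.
\end{proof}

\section{Full Participation Model}

We start with the limits on what any mechanism can do.

\begin{theorem}\label{thm:fullLB}
Let $f$ be a full participation mechanism with $s$ samples.
\begin{enumerate}
\item[(a)] $\Dist^k(f)\ge3$ for all $k\ge1$, and $\Fail_c(f)\ge(2/(c-1))^s$ for all $c\ge3$.
\item[(b)] If $s=k$, then $\Dist^k(f)\ge\frac{22}{7}H_k(2/5)^{1/k}$. As $k\to\infty$, this tends to $\frac{44\sqrt6}{35}>3.079$.
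\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $pn$ paths, each with two unit edges, that share the endpoint $a^*$. Each path has one voter in the middle and her favorite alternative at the far end. The other voters are located at $a^*$. Then $SC(a^*)=p$, and every other alternative costs $2+p-2/n$. With probability $p^s$, nobody nominates $a^*$. Let $n\to\infty$. Taking $p=1$ proves the first claim, and letting rational $p$ increase to $2/(c-1)$ proves the second.

(b) Fix a partition of $N$ into equal halves $G_1,G_2$. The alternatives are $a^*$ and two clusters $M_\ell=\{b_v^\ell:v\in N\}$, for $\ell=1,2$. Label the voters as in Lemma~\ref{lem:test}, with $p=2/5$. A voter $v\in G_i$ with label $\ell$ ranks $b_v^\ell$ first and $a^*$ second, followed by the rest of $M_i$ and then the rest of $M_{3-i}$, each in a fixed order.

Let $X_v=2$ if $v$ has label $\beta$, and $X_v=1$ otherwise. Put $d(v,a)=X_v+e(v,a)$, where
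\[
e(v,a)=\begin{cases}
0&\text{if $a=a^*$ or $a$ is the favorite of $v$},\\
4&\text{otherwise, if $a\in M_\beta$ and $v\notin G_\beta$},\\
2&\text{in all remaining cases}.
\end{cases}
\]
These distances are consistent with the rankings. They extend to a metric by shortest paths provided that $d(v,a)\le d(v,a')+d(v',a')+d(v',a)$ always holds. For this it suffices that $e(v,a)\le2X_{v'}+e(v',a)$, which is clear unless $e(v,a)=4$. In that case $a\in M_\beta$, so either $e(v',a)\ge2$, or $a$ is the favorite of $v'$ and $X_{v'}=2$. The inequality holds either way.

We have $SC(a^*)=7/5$ and $SC(a)\ge22/5-4/n$ for $a\in M_\beta$. The sampled voters and their labels determine the nominees and \emph{every} voter's ranking of them. By Lemma~\ref{lem:test}, there is therefore a labeling for which $W\in M_\beta$ with probability at least $H_k(2/5)-o(1)$. Letting $n\to\infty$ proves the bound, and~\eqref{eq:binomial} gives its limit.
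\end{proof}

\subsection{The $\mathbf{PRV_s}$ Mechanism}\label{sec:prv}

\begin{definition}
For $\lambda\in[0,1]$, the \textbf{Partially Random Veto} rule $PRV_s^\lambda$ samples $s$ nominees. Let $\mathrm{plu}_j$ be the fraction of $N$ that ranks $a_j$ first among the nominees. The rule runs Fractional Veto with all of $N$ and the weights
\[
q_j=\lambda\,\mathrm{plu}_j+\frac{1-\lambda}{s}.
\]
\end{definition}

We use the constants
\[
\alpha=\sqrt{13}-2,\qquad
\kappa=\frac12+\frac{6-\alpha}{9\ln(3/\alpha)},\qquad
\lambda^*=1-\frac1\kappa\approx0.219.
\]
Note that $\alpha(\alpha+4)=9$. Also $3/2<\alpha<2$, so $\kappa>\frac12+\frac4{9\ln2}>1$ and $\lambda^*\in(0,1)$.

\begin{theorem}\label{thm:fullUB}
For every $k\ge1$, $\Dist^k(PRV_k^{\lambda^*})\le\sqrt{13}$.
\end{theorem}

Markov's inequality turns this into a failure probability of at most $(\sqrt{13}/c)^s$. For $c\ge7$, pure plurality weights give an exact answer.

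\begin{theorem}\label{thm:fullTail}
For every $s\ge1$ and $c\ge7$, $\Fail_c(PRV_s^1)=(2/(c-1))^s$.
\end{theorem}

\begin{corollary}
Let $c\ge7$ and $0<\delta<1$. Under full participation, the least number of samples that guarantees a $c$-approximation with probability at least $1-\delta$ is exactly $\lceil\ln(1/\delta)/\ln\frac{c-1}{2}\rceil$.
\end{corollary}

Both theorems rest on a deterministic statement about the winner. Fix the sample, and define
\[
r_0=\min_{1\le j\le s}r_j,\qquad
\Delta=d(W,a^*)-r_0,\qquad
\rho_j=\min\{r_j-r_0,\Delta\},\qquad
\bar\rho=\frac1s\sum_{j=1}^s\rho_j.
\]
All of these are nonnegative. For $z\ge0$, let $g(z)=\frac1n\sum_{v\in N}\min\{2X_v,z\}$. This function is continuous, nondecreasing, at most $2$, and independent of the sample.

\begin{lemma}\label{lem:structure}
Let $B=\lambda g(\Delta)+(1-\lambda)\bar\rho$. The winner of $PRV_s^\lambda$ satisfies
\[
SC(W)\le1+r_0+B\qquad\text{and}\qquad\Delta\le g(\Delta)+B.
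\]
\end{lemma}
\begin{proof}
If $v$ ranks $a_j$ first among the nominees, then $r_j\le2X_v+r_0$ by~\eqref{eq:pref}, so $\rho_j\le\min\{2X_v,\Delta\}$. Averaging over $v$ gives $\sum_j\mathrm{plu}_j\,\rho_j\le g(\Delta)$. Hence the pair $(v,J)$ of Lemma~\ref{lem:veto} satisfies $\EX[\rho_J]\le B$.

Apply~\eqref{eq:pref} with $a=W$, and with $b$ equal to whichever of $a_J$ and $W$ is closer to $a^*$. Since $d(b,a^*)=r_0+\rho_J$, we obtain
\[
d(v,W)\le X_v+r_0+\rho_J,\qquad \Delta-\rho_J\le2X_v.
\]
The second inequality and $\rho_J\ge0$ give $\Delta-\rho_J\le\min\{2X_v,\Delta\}$. Now take expectations over $(v,J)$.
\end{proof}

For $\lambda=1$, the first inequality gives $SC(W)\le3+2\min_jX_{v_j}$, and hence the constant $5$ mentioned in the introduction. For $\lambda<1$, it involves the arithmetic mean $\bar\rho$, whereas we want a geometric mean. The second inequality limits how far apart the $\rho_j$ can be, and the next lemma shows that this is enough.

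\begin{lemma}\label{lem:calculus}
For every $\tau\ge2$,
\[
F(\tau):=\big(2+\kappa(\tau-4)\big)\ln\Big(1+\frac\tau\alpha\Big)-\tau\ln\frac{\tau-1}{\alpha}\ \ge\ 0.
\]
\end{lemma}
\begin{proof}
Let $L=\ln(3/\alpha)$. Since $\alpha(\alpha+4)=9$, we have $\ln(1+4/\alpha)=2L$. Thus $F(4)=0$, and by the definition of $\kappa$,
\[
F'(4)=2\kappa L+\frac{2\alpha}{9}-L-\frac43=0.
\]
It remains to show that $F$ is convex on $[2,\infty)$. Using $\kappa\ge1$ and $\tau(\tau-2)\le(\tau-1)^2$,
\[
F''(\tau)=\frac{\kappa(\tau+2\alpha+4)-2}{(\tau+\alpha)^2}-\frac{\tau-2}{(\tau-1)^2}
\ge\frac{\tau+2\alpha+2}{(\tau+\alpha)^2}-\frac1\tau
=\frac{2\tau-\alpha^2}{\tau(\tau+\alpha)^2}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fullUB}]
Let $s=k$ and $\lambda=\lambda^*$, and fix the sample. Put $\tau=2+2\lambda+(1-\lambda)\bar\rho$, so that $\tau\ge2$ and $\bar\rho=2+\kappa(\tau-4)$. Since $g\le2$, Lemma~\ref{lem:structure} gives
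\[
SC(W)\le r_0+\tau-1\qquad\text{and}\qquad 0\le\rho_j\le\Delta\le\tau.
\]
By the concavity of $x\mapsto\ln(1+x/\alpha)$ on $[0,\tau]$, followed by Lemma~\ref{lem:calculus},
\[
\frac1k\sum_{j=1}^k\ln\Big(1+\frac{\rho_j}\alpha\Big)\ge\frac{\bar\rho}{\tau}\ln\Big(1+\frac\tau\alpha\Big)\ge\ln\frac{\tau-1}\alpha.
\]
That is, $\tau-1\le\prod_j(\alpha+\rho_j)^{1/k}$. The geometric mean is superadditive, and $r_0+\rho_j\le r_j\le2X_{v_j}$ by~\eqref{eq:nominee}. Therefore
\[
SC(W)\le r_0+\prod_{j=1}^k(\alpha+\rho_j)^{1/k}
\le\prod_{j=1}^k(\alpha+r_0+\rho_j)^{1/k}
\le\prod_{j=1}^k(\alpha+2X_{v_j})^{1/k}.
\]
This holds for every sample. The $X_{v_j}$ are independent with mean $1$, so $\EX[SC(W)^k]\le(\alpha+2)^k=13^{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fullTail}]
The lower bound is Theorem~\ref{thm:fullLB}(a). For the upper bound, let $z\ge0$ be the largest number with $z\le2g(z)$. Then $z\le4$, and $g(z)=z/2$ by continuity. Note that $z$ does not depend on the sample.

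With $\lambda=1$, Lemma~\ref{lem:structure} gives $\Delta\le2g(\Delta)$. Hence $\Delta\le z$, and $SC(W)\le1+r_0+z/2$. By~\eqref{eq:nominee}, the event $SC(W)>c$ therefore requires every sampled voter $v$ to satisfy
\begin{equation}\label{eq:far}
2X_v-z>c-1-\frac{3z}2\ge(c-1)\Big(1-\frac z4\Big),
\end{equation}
where the last step uses $c\ge7$. On the other hand, a uniform voter has $\EX[(2X_v-z)_+]=2-g(z)=2(1-z/4)$. If $z=4$, no voter satisfies~\eqref{eq:far}. If $z<4$, Markov's inequality shows that a fraction at most $2/(c-1)$ of the voters do. The claim follows because the $s$ samples are independent.
\end{proof}

\subsection{The Second Moment}
For $k=1$, the lower bound of $3$ is attained by electing the only nominee. It is also attained for $k=2$, by applying the proportional to squares rule of Anshelevich and Postl~\cite{AP} to the nominees.

\begin{proposition}
Sample two nominees, let $w$ be the fraction of $N$ that prefers $a_2$, and elect $a_2$ with probability $\phi=w^2/(w^2+(1-w)^2)$ and $a_1$ otherwise. This mechanism has $\Dist^2=3$.
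\end{proposition}
\begin{proof}
By symmetry assume $h=r_2-r_1\ge0$, and put $y=1+r_1$. We claim that $\EX[SC(W)^2]\le y(y+h)$ for each fixed sample. Since $SC(a_1)\le y$, we may assume $w>0$. By~\eqref{eq:pref}, $SC(a_2)\le y+(1-w)h$ and $wh\le2\le2y$. Thus
\[
\EX[SC(W)^2]\le y^2+\phi(1-w)h\big(2y+(1-w)h\big)\le y^2+\frac{2\phi(1-w)}{w}\,yh\le y^2+yh.
\]
Finally, $y(y+h)=(1+r_1)(1+r_2)\le(1+2X_{v_1})(1+2X_{v_2})$, which has expectation $9$.
\end{proof}

\section{Limited Participation Model}\label{sec:limited}

When only the sample votes, a small minority of the population can form a majority of the electorate. This forces a larger constant.

\begin{theorem}\label{thm:limLB}
Let $f$ be a limited participation mechanism with $s$ samples. If $s=2k-1$, then $\Dist^k(f)\ge\Lambda_k^{1/k}$. For all $s$ and all $c>3$,
\[
\Fail_c(f)\ge H_s\Big(\frac2{c+1}\Big)=\Omega_c\big(s^{-1/2}\gamma_c^s\big).
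\]
\end{theorem}
\begin{proof}
Take two alternatives, named $1$ and $2$, at distance $2$, and label the voters as in Lemma~\ref{lem:test}. Each voter's favorite is her label. Voters with label $\beta$ are located at the midpoint, and the rest are located at alternative $3-\beta$. The optimal cost is $p$, while $SC(\beta)=2-p$. For some labeling, $f$ elects $\beta$ with probability at least $H_s(p)-o(1)$. For $s=2k-1$ this gives
\[
\Dist^k(f)^k\ge\Big(\frac{2-p}p\Big)^k\binom{2k-1}{k}p^k(1-p)^{k-1},
\]
which tends to $\Lambda_k$ as $p\to0$. For the second claim, note that $(2-p)/p>c$ whenever $p<2/(c+1)$. Let $p$ increase to this value and apply~\eqref{eq:binomial}.
\end{proof}

\subsection{The $\mathbf{FRV_s}$ Mechanism}

\begin{definition}
The \textbf{Fully Random Veto} rule $FRV_s$ samples $s$ voters and their nominees. For $i=1,\dots,s$, voter $v_i$ removes her least preferred remaining nominee. The nominee removed last wins.
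\end{definition}

This is Plurality Veto~\cite{KK22} with the sample as the electorate.

\begin{theorem}\label{thm:limUB}
For every $k\ge1$, $\Dist^k(FRV_{2k-1})\le\min\{8,(10\Lambda_k)^{1/k}\}$. Moreover, $\Dist^2(FRV_3)\le1+2\sqrt3$.
\end{theorem}

\begin{theorem}\label{thm:limTail}
For every $s\ge1$ and $c>3$, $\Fail_c(FRV_s)\le\frac{c+1}4\,s\,\gamma_c^s$.
\end{theorem}

Theorem~\ref{thm:limLB}, the estimate $\Lambda_k=\Theta(8^k/\sqrt k)$, and the identity $\gamma_{3+\epsilon}^2=1-(\frac\epsilon{4+\epsilon})^2$ give the following consequences.

\begin{corollary}
Under limited participation, the optimal normalized $k^{th}$ moment with $2k-1$ samples is $8-\frac{4\ln k}{k}+O(\frac1k)$. In particular, $8$ is the smallest constant valid for all $k$. Also, for $\epsilon,\delta\in(0,1/2)$, the rule $FRV_s$ with $s=O(\epsilon^{-2}\log\frac1{\epsilon\delta})$ finds a $(3+\epsilon)$-approximation with probability at least $1-\delta$.
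\end{corollary}

Write $Z_i=X_{v_i}$ and $T=d(W,a^*)/2$, so that $SC(W)\le1+2T$. Let $\pi(i)$ be the index of the nominee removed by $v_i$. Then $\pi$ is a permutation, and $v_i$ weakly prefers $W$ to $a_{\pi(i)}$. By~\eqref{eq:pref} and~\eqref{eq:nominee},
\begin{equation}\label{eq:match}
d(v_i,W)\le Z_i+2Z_{\pi(i)}\qquad\text{and}\qquad T\le Z_i+Z_{\pi(i)}.
\end{equation}
The permutation depends on the sample, so we first replace it by a fixed pairing of order statistics.

\begin{lemma}\label{lem:pairs}
Let $s=2k-1$, and let $Y_1\le\dots\le Y_{2k-1}$ be the $Z_i$ in sorted order. For each $1\le j\le k$,
\[
SC(W)\le1+2Y_j+2Y_{2k-j}.
\]
\end{lemma}
\begin{proof}
Let $I$ index the $j$ smallest values and $I'$ the $2k-j$ smallest values. Since $|\pi(I)|+|I'|=2k>s$, some $i\in I$ has $\pi(i)\in I'$. By~\eqref{eq:match}, $T\le Y_j+Y_{2k-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limUB}]
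\emph{The bound $8$.} Lemma~\ref{lem:pairs} implies that $SC(W)\le2(1+Y_j)(1+Y_{2k-j})$ for $j<k$, and that $SC(W)\le4(1+Y_k)$. The product of these $k$ inequalities contains each sampled voter exactly once. Hence
\[
\EX[SC(W)^k]\le2^{k+1}\,\EX\prod_{i=1}^{2k-1}(1+Z_i)=2^{k+1}\cdot2^{2k-1}=8^k.
\]

\emph{The bound $(10\Lambda_k)^{1/k}$.} The first values of $\Lambda_k$ are $2,12,80,560,4032$, so $8^k\le10\Lambda_k$ for $k\le4$. Assume $k\ge5$. Then $5^k\le\Lambda_k$, because this holds for $k=5$ and $\Lambda_{k+1}/\Lambda_k=4(2k+1)/(k+1)\ge6$.

If $Y_k<1$, then $SC(W)\le1+4Y_k\le5$. If $Y_k\ge1$, then $1+2Y_j+2Y_{2k-j}\le(1+2Y_{2k-j})(1+\frac23Y_j)$ for $j<k$. So in all cases $SC(W)^k\le5^k+Q$, where
\[
Q=(1+4Y_k)\prod_{j<k}(1+2Y_{2k-j})\Big(1+\frac23Y_j\Big).
\]
To compute $\EX[Q]$, represent $Z_i$ as $x(U_i)$, where $x:(0,1)\to[0,\infty)$ is nonincreasing and the $U_i$ are independent and uniform on $(0,1)$. Let $b(u)=\int_u^1x(u')\,du'$, so that $b(0)=1$. The median of the $U_i$ has density $k\binom{2k-1}{k}u^{k-1}(1-u)^{k-1}$. Given that it equals $u$, the other points are, up to order, $k-1$ uniform points of $(0,u)$ and $k-1$ uniform points of $(u,1)$, all independent. Thus
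\[
\EX[Q]=k\binom{2k-1}{k}\int_0^1(1+4x(u))\Big[\big(u+2-2b(u)\big)\Big(1-u+\frac23b(u)\Big)\Big]^{k-1}du.
\]
Both factors in the square brackets are nonnegative, and their product is
\[
2\Big(1+\frac u2-b(u)\Big)\Big(1-u+\frac23b(u)\Big)\le2e^{-u/2-b(u)/3}.
\]
Since $b'=-x$ almost everywhere, the integral is at most
\[
2^{k-1}\Big(\int_0^1e^{-(k-1)u/2}\,du+4\int_0^1e^{-(k-1)b/3}\,db\Big)\le2^{k-1}\cdot\frac{14}{k-1}.
\]
Therefore $\EX[SC(W)^k]\le5^k+\frac{7k}{k-1}\Lambda_k\le10\Lambda_k$.

\emph{The case $k=2$.} We claim that $T\le Z_i$ and $T\le Z_j+Z_l$ for some ordering $(i,j,l)$ of $\{1,2,3\}$. If $\pi$ is a $3$-cycle, choose $i$ with $W=a_i$, and use~\eqref{eq:nominee} and~\eqref{eq:match}. Otherwise choose a fixed point $i$ of $\pi$. Every fixed point satisfies $d(v_i,W)\le d(v_i,a_i)\le Z_i$, and so $T\le Z_i$. The indices $j,l$ are either fixed or exchanged, and in both cases $T\le Z_j+Z_l$. This proves the claim. It follows that $T^2\le Z_1Z_2+Z_1Z_3+Z_2Z_3$ and $\EX[T^2]\le3$. Minkowski's inequality now gives $\EX[(1+2T)^2]^{1/2}\le1+2\sqrt3$.
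\end{proof}

The estimate $SC(W)\le1+2T$ is too lossy to give the exact rate of failure. For that we use the first inequality in~\eqref{eq:match}.

\begin{proof}[Proof of Theorem~\ref{thm:limTail}]
Let $p=2/(c+1)<1/2$, so that $\gamma_c=2\sqrt{p(1-p)}$. Fix an alternative $a$ with $SC(a)>c$, and let $t=d(a,a^*)>0$. For each voter $v$ define
\[
A(v)=(d(v,a)-X_v)_+,\qquad R(v)=\min\{2X_v,t\},\qquad D_a(v)=\frac{R(v)-A(v)}t.
\]
Both $A(v)$ and $R(v)$ lie in $[0,t]$, so $|D_a(v)|\le1$. Since $d(v,a)\ge t-X_v$, we also have $A(v)+R(v)\ge t$.

Let $v$ be uniform and put $\eta=\EX[A(v)]$. Then $\eta>c-1>2$, $\EX[R(v)]\le2$, and $t\le\eta+2$. Consequently
\[
\EX[D_a(v)]\le\frac{2-\eta}{t}\le\frac{2-\eta}{2+\eta}\le\frac{3-c}{c+1}=2p-1.
\]
Set $\theta=\sqrt{(1-p)/p}>1$. By convexity, $\theta^y\le\frac{1+y}2\theta+\frac{1-y}2\theta^{-1}$ for $|y|\le1$, and the right side is increasing in $y$. Hence
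\begin{equation}\label{eq:mgf}
\EX\big[\theta^{D_a(v)}\big]\le p\theta+(1-p)\theta^{-1}=\gamma_c.
\end{equation}

If $W=a$, then~\eqref{eq:match} gives $A(v_i)\le R(v_{\pi(i)})$ for every $i$. Summing over $i$ eliminates the permutation and yields $\sum_iD_a(v_i)\ge0$.

Now fix an index $j$ and condition on $v_j$, which determines $a=a_j$. Suppose $SC(a)>c$. Then $a$ can win only if $\sum_{i\ne j}D_a(v_i)\ge-1$. The other $s-1$ voters are still independent and uniform. By~\eqref{eq:mgf} and Markov's inequality, this event has probability at most $\theta\gamma_c^{s-1}=\frac{c+1}4\gamma_c^s$. A union bound over the $s$ indices completes the proof.
\end{proof}

\section{Future Directions}

The main remaining question is the optimal constant under full participation, which for large $k$ lies between $3.079$ and $3.606$. Our mechanism ignores which ballots come from the sampled voters. Comparing these ballots with the others could expose an unrepresentative sample, and might lead to a better bound. We also do not know the largest $k$ for which the constant $3$ is attainable, or the exact failure probability under full participation for $3<c<7$. Under limited participation, it would be interesting to remove the factor $10$ in Theorem~\ref{thm:limUB} and the factor $s$ in Theorem~\ref{thm:limTail}, as far as this is possible.

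\end{document}
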